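\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\WZ}{\mathrm{WZ}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}

\begin{document}
\title{An exact Pfaffian factorization connecting bulk invariants of lattice insulators and superconductors to sigma-model topological terms in all ten symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary of a topological insulator or superconductor is expected to evade Anderson localization because its sigma model contains a topological term fixed by the bulk. This term was recently derived in the eight real symmetry classes for minimal continuum Dirac fermions, under an assumption on the regulator. We derive it for the boundary of any finite-range lattice Hamiltonian with a bulk spectral gap, in all ten classes and all dimensions. The Hamiltonian need not be periodic or of Dirac type, and no regulator enters. For every finite replica number and every texture below an explicit gradient threshold, the fermion weight factors exactly into the exponential of a single-valued, replica-additive action and a $\Z_2$ theta or Wess--Zumino factor. The coefficient is unique and equals the strong K-theory invariant of the bulk. The proof reduces the weight to a finite Pfaffian on the zero modes of a boundary spectral localizer. It requires neither a real Pfaffian nor an anomaly calculation. As consequences, the $\Z_2$ phase of a three-dimensional topological insulator surface is obtained at any Fermi energy in the gap, and all weak indices appear as coefficients in cylinder geometries.
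\end{abstract}
\maketitle

\section{Introduction}

The periodic table of topological insulators and superconductors has a boundary derivation and a bulk derivation. The first lists the Wess--Zumino (WZ) and $\Z_2$ theta terms available to the replica sigma model of a disordered boundary~\cite{SRFL,RyuReview}. The second classifies gapped Hamiltonians by K-theory~\cite{Kitaev}. The two produce the same groups. A stronger statement is expected to hold material by material: the coefficient generated by the boundary fermions should be the invariant of the bulk.

Most evidence for this statement comes from Dirac models. The $\Z_2$ term was obtained for two-dimensional cones in classes AII and CII~\cite{Ostrovsky,RyuAnomaly,RyuCII}. Zhao and Wang derived the WZ terms of the complex classes from anomalies, and proposed that in every class the coefficient is the topological charge of the Fermi point~\cite{ZhaoWang}. For lattice Hamiltonians, topological terms have been derived in one dimension~\cite{ABK} and by gradient expansion in particular classes~\cite{Moreno,Fragility}.

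The most general result is due to Zhao~\cite{Zhao}, with the algebraic part developed further by Zhang and Zhao~\cite{ZhangZhao}. It gives the nontrivial $\Z_2$ weight or unit WZ level for one minimal continuum Dirac module in each real class and dimension. That work leaves the passage to a microscopic system open, since a regulator may contribute a topological response of its own. Its $\Z_2$ argument also needs a real Pfaffian, obtained from a constant matrix that anticommutes with the Hamiltonian. A nonzero chemical potential already destroys this property. Finally, its WZ term takes the complex-class anomaly as a separate input.

Here we prove the material-by-material statement for lattice systems. Let $F[Q]$ be the fermion weight of a boundary texture $Q$, and let $\nu$ be the strong invariant of the bulk. We show that
\begin{equation}\label{eq:intro}
 F[Q]=e^{-S[Q]}\times
 \begin{cases}
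 (-1)^{\nu[Q]},&\Z_2\text{ entries},\\
 e^{2\pi i\nu\,\WZ[Q]},&\Z\text{ entries},
 \end{cases}
\end{equation}
where $[Q]$ is the stable homotopy class, and $S$ is single valued and additive over replica blocks. The identity is exact, and no other value of $\nu$ admits such a factorization. The band structure, the termination, the replica number, and any quenched disorder that leaves the bulk gap open are arbitrary.

Two observations make this possible. First, replica additivity defines the $\Z_2$ sign even when $F$ is complex: the doubled texture $Q\oplus Q$ can be unwound, and the unwinding selects a square root of $F[Q]^2$. This device is modeled on mod-$k$ index theory~\cite{FreedMelrose}. Second, on a Clifford texture the kernel can be deformed, without closing its gap, into a spectral localizer~\cite{Loring,LSB,Doll,SBS} plus a zero-dimensional sigma field. The whole topological term is then carried by finitely many zero modes.

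We take the form of the kernel, the targets, the use of Clifford textures, and the normalization of the WZ form from Ref.~\cite{Zhao}. The equality of boundary and bulk K-theory indices is known~\cite{Kubota,EwertMeyer,AMZ}, and we verify it in the form needed here. The new result is the factorization~\eqref{eq:intro} and its consequences.

\subsection{Structure of the manuscript}

Section~\ref{sec:models} defines the models and their fermion weight. Section~\ref{sec:gap} proves the gap estimate used throughout. Section~\ref{sec:index} defines the boundary index and identifies it with the bulk invariant. Section~\ref{sec:theorem} states and proves the factorization theorem. Section~\ref{sec:consequences} derives its consequences, and Sec.~\ref{sec:discussion} discusses its scope.

\section{Lattice boundaries and the sigma-model kernel}\label{sec:models}

\subsection{Physical setting}

The boundary has dimension $D\ge0$, and the one-particle space is $\mathcal H=\bigoplus_{x\in\Z^D}\mathcal H_x$. For a half-space, $\mathcal H_x$ is the entire column of sites beneath the boundary point $x$. The Hamiltonian $H$ is bounded, includes the chemical potential, and belongs to an Altland--Zirnbauer class whose symmetries act within each column. Classes are numbered as in Table~\ref{tab:targets}, and
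\begin{equation}
 r=s-D-1
\end{equation}
is taken modulo eight in the real classes and modulo two in the complex classes.

The amplitude of the disorder self-energy is an operator $\Sigma=\bigoplus_x\Sigma_x$ with $0\le\Sigma\le\Delta$. Each $\Sigma_x$ has finite rank and commutes with the symmetry operators. We make two assumptions:
\begin{align}
 v:=\sup_x\sum_y|x-y|\,\|H_{xy}\|&<\infty,\label{eq:local}\\
 H^2+\Delta\Sigma&\ge g^2>0.\label{eq:absorb}
\end{align}
The first bounds the velocity along the boundary. The second says that every state near zero energy is damped by the self-energy. Section~\ref{sec:halfspace} verifies both for a half-space with a gapped bulk and a self-energy in a surface layer.

\subsection{Kernel and targets}

Replica averaging and Hubbard--Stratonovich decoupling lead, at a fixed-amplitude saddle, to the kernel
\begin{equation}\label{eq:kernel}
 \boxed{\D[Q]=iH+\Sigma M(Q).}
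\end{equation}
In the non-chiral classes $Q$ is a Hermitian involution and $M(Q)=Q$. In the chiral classes $Q$ is unitary and $M(Q)=\frac{1+\Gamma}2Q+\frac{1-\Gamma}2Q^\dagger$, where $\Gamma$ is the chiral operator. The remaining constraints, which define the target $\M_s$, are listed in Table~\ref{tab:targets}. Setting $H=-i\gamma^\mu\partial_\mu$ and $\Sigma=\Delta$ gives the kernel of Ref.~\cite{Zhao}.

\begin{table}[tb]\centering\small
\caption{Constraints on the sigma field~\cite{SRFL,Zhao}, with $J$ the standard symplectic matrix. The last column gives the class of $Q$, or of $\left(\begin{smallmatrix}0&Q^\dagger\\Q&0\end{smallmatrix}\right)$ in the chiral rows, when it is regarded as a flat Hamiltonian. This is always class $4-s$.}
\label{tab:targets}
\begin{tabular}{@{}lccl@{}}\toprule
Class&$s$&Constraint&Class of $Q$\\\midrule
A&0&none&A\\
AIII&1&none&AIII\\\midrule
AI&0&$JQ^TJ^{-1}=Q$&AII\\
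BDI&1&$JQ^TJ^{-1}=Q$&DIII\\
D&2&$Q^T=-Q$&D\\
DIII&3&$Q^T=Q^\dagger$&BDI\\
AII&4&$Q^T=Q$&AI\\
CII&5&$Q^T=Q$&CI\\
C&6&$JQ^TJ^{-1}=-Q$&C\\
CI&7&$JQ^TJ^{-1}=Q^\dagger$&CII\\\bottomrule
\end{tabular}
\end{table}

In a real class, let $u$ be the unitary part of time reversal, or of particle--hole symmetry in classes D and C. Put $\mathcal B=u\otimes b$, where $b=J$ if $J$ occurs in Table~\ref{tab:targets} and $b=1$ otherwise. The constraints give $\mathcal B\D^T\mathcal B^{-1}=\varsigma\D$ and $\mathcal B^T=-\varsigma\mathcal B$, with $\varsigma=-1$ in classes D and C and $\varsigma=1$ otherwise. Hence $\A=\mathcal B^{-1}\D$ is antisymmetric.

A \emph{texture} is a smooth map $Q:\R^D\to\M_s$, of any finite rank, equal to a constant $Q_*$ outside a compact set. The kernel uses its values at lattice points. Paths of textures are piecewise smooth, with fixed $Q_*$ and a common compact support. The word ``stably'' means after adding constant blocks. The stable homotopy class relative to $Q_*$ is denoted $[Q]$.

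\subsection{The relative Pfaffian}

The difference $\D[Q]-\D[Q_*]$ has finite rank. When $\D[Q_*]$ is invertible, the weight in the complex classes is therefore a finite determinant,
\begin{equation}
 F[Q]=\det\bigl(\D[Q_*]^{-1}\D[Q]\bigr).
\end{equation}
In the real classes it is the relative Pfaffian~\cite{JLW}. For antisymmetric $\A_0$ and $\A_1$ with $\A_0$ invertible, write $\A_1-\A_0=VkV^T$ with $k$ a finite antisymmetric matrix. Set $G=V^T\A_0^{-1}V$ and
\begin{equation}\label{eq:relpf}
 \Pf(\A_1,\A_0)=
 \Pf\begin{pmatrix}G&1\\-1&k\end{pmatrix}\Big/
 \Pf\begin{pmatrix}G&1\\-1&0\end{pmatrix}.
\end{equation}
The denominator is a constant sign. This is the unique square root of $\det(\A_0^{-1}\A_1)=\det(1+Gk)$ that is polynomial in $k$ and equals one at $k=0$. We define $F[Q]=\Pf(\A[Q],\A[Q_*])$, which is the normalized Grassmann integral.

By uniqueness, the relative Pfaffian is determined by the relative determinant. It is multiplicative over direct sums and obeys $\Pf(\A_2,\A_0)=\Pf(\A_2,\A_1)\Pf(\A_1,\A_0)$. It vanishes only when $\A_1$ is singular. By Eq.~\eqref{eq:relpf}, it depends continuously on finitely many matrix elements of $\A_0^{-1}$. No cutoff or orientation has to be chosen.

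\subsection{Graded Clifford form}\label{sec:clifford}

To treat all classes at once, we use the standard Clifford form of the tenfold way~\cite{Kitaev,FreedMoore}. A \emph{module of degree $n$} is a $\Z_2$-graded real Hilbert space with mutually anticommuting odd orthogonal generators. Of these, $p$ square to $+1$ and $p'$ square to $-1$, with $n=p-p'\pmod8$. An operator is \emph{allowed} if it is odd, self-adjoint, and anticommutes with all generators. Allowed operators of degree $n$ are equivalent to Hamiltonians of class $n+1$, whichever signature is used.

Degrees add under the graded tensor product $\gt$, in which odd operators on different factors anticommute. Now $H$ has degree $s-1$. By Table~\ref{tab:targets}, $Q$ is an allowed involution on a module $W$ of degree $3-s$. Therefore
\begin{equation}\label{eq:T}
 T[Q]=H+\Sigma Q\quad\text{on }\mathcal H\gt W
\end{equation}
has degree two in every real class. It is a class-DIII Hamiltonian, and its off-diagonal block is antisymmetric in a suitable fixed basis. Relative Pfaffians are thus defined for any two allowed operators of degree two that differ by finite rank, the reference one being invertible.

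The block of $T[Q]$ is the kernel~\eqref{eq:kernel}. To see this, complexify and factor out the generators. In a non-chiral class each tensor factor has an odd number of them. The two left over factor out together, and $T$ becomes $\tau_2H+\tau_1\Sigma Q$, with lower block $iH+\Sigma Q$. In a chiral class $T$ becomes $H+\Gamma\Sigma\left(\begin{smallmatrix}0&Q^\dagger\\Q&0\end{smallmatrix}\right)$, whose block from even to odd vectors is
\begin{equation}
 \begin{pmatrix}\Sigma Q&H_{+-}\\H_{-+}&-\Sigma Q^\dagger\end{pmatrix}.
\end{equation}
Multiplying the second row and the second column by $i$ gives $\D[Q]$. Constant factors cancel in relative determinants, so $F[Q]$ is the relative Pfaffian of $T[Q]$ and $T[Q_*]$. The only convention is which of the two mutually adjoint blocks is used. It depends only on the Clifford signatures and affects only the signs of integer coefficients.

For classes A and AIII the modules are complex, degrees are taken modulo two, and determinants replace Pfaffians. All arguments below apply with these changes.

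\section{The gap estimate}\label{sec:gap}

\subsection{An operator inequality}

\paragraph*{Gap lemma.}
\emph{Let $L$ be self-adjoint and $0\le\Sigma\le\Delta$. Let $N$ be a self-adjoint involution that commutes with $\Sigma$ and preserves the domain of $L$. Suppose that, as quadratic forms,
\begin{equation}\label{eq:gaphyp}
 \Sigma+\mu(L^2-\Sigma^2)\ge\eta,\qquad \{L,N\}\ge-2\varepsilon,
\end{equation}
with $\mu\ge0$ and $0\le\varepsilon<\eta$. Then $T=L+\Sigma N$ is invertible, and $\|T^{-1}\|$ is bounded in terms of $\Delta$, $\mu$, and $\eta-\varepsilon$.}

To prove this, take a unit vector $\psi$ in the domain and put $\delta=\|T\psi\|$. Since
\begin{equation}
 \operatorname{Re}\langle N\psi,T\psi\rangle
 =\langle\Sigma\rangle+\tfrac12\langle\{L,N\}\rangle,
\end{equation}
we have $\langle\Sigma\rangle\le\delta+\varepsilon$. Also $\|L\psi\|\le\delta+\|\Sigma\psi\|$, so $\|L\psi\|^2-\|\Sigma\psi\|^2\le\delta^2+2\Delta\delta$. Substitution in Eq.~\eqref{eq:gaphyp} gives
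\begin{equation}
 \eta-\varepsilon\le\delta+\mu(\delta^2+2\Delta\delta).
\end{equation}
Thus $\delta$ is bounded below, and the self-adjoint operator $T$ is invertible.

Because $\Sigma^2\le\Delta\Sigma$, the first hypothesis follows from a simpler one:
\begin{equation}\label{eq:implies}
 L^2+\Delta\Sigma\ge g_1^2
 \quad\Longrightarrow\quad
 \mu=\frac1{2\Delta},\quad\eta=\frac{g_1^2}{2\Delta}.
\end{equation}

\subsection{Admissible textures}\label{sec:admissible}

Fix any $\mu\ge0$ and $\eta>0$ for which the first inequality in Eq.~\eqref{eq:gaphyp} holds with $L=H$. By Eq.~\eqref{eq:absorb}, $\eta=g^2/2\Delta$ is always available. In the graded notation, $\{H,Q\}_{xy}=H_{xy}[Q(y)-Q(x)]$. The Schur test then gives
\begin{equation}\label{eq:schur}
 \|\{H,Q\}\|\le v\Lip Q,
\end{equation}
where $\Lip Q$ is the Lipschitz constant in operator norm. We call a texture \emph{admissible} if
\begin{equation}\label{eq:admissible}
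 \boxed{\Lip Q<2\eta/v.}
\end{equation}
By the lemma, $F$ is defined and nonzero on all admissible textures.

Admissibility does not change homotopy classes. The dilation $Q(x)\mapsto Q(x/\lambda)$ with $\lambda\ge1$ preserves Eq.~\eqref{eq:admissible}, and it makes any smooth compact family admissible for large $\lambda$. Hence two admissible textures, or two admissible loops, that are homotopic are also homotopic through admissible textures.

For uniform damping $\Sigma=\Delta$, one can take $\mu=0$ and $\eta=\Delta$. Textures then need only vary slowly on the scale of the mean free path $v/2\Delta$.

The factor two in this gap criterion cannot be increased. Take $D=1$, $H=v\sin k$, and $Q=\lambda_z\cos\alpha x+\lambda_x\sin\alpha x$, with auxiliary Pauli matrices $\lambda_a$. In the rotating frame, the kernel at $k=0$ is $\Delta\lambda_z\pm iv\sin(\alpha/2)\lambda_y$. It is singular at $\alpha=2\arcsin(\Delta/v)$, which approaches $2\Delta/v$ for weak damping. Long helical segments therefore have arbitrarily small gaps. For comparison, the criterion of Ref.~\cite{Zhao} requires $\alpha<\Delta/v$ for the continuum version of this helix.

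\section{The boundary index and the bulk invariant}\label{sec:index}

\subsection{Definition of the index}

Let $\Lambda$ be an irreducible graded module of $\Cl_{D,D}$, of dimension $2^D$, with generators $\xi_j^2=1$ and $\bar\xi_j^{\,2}=-1$. We regard only the $\bar\xi_j$ as symmetry generators, so that $\Lambda$ has degree $-D$. The boundary localizer
\begin{equation}\label{eq:localizer}
 \boxed{\LL_\kappa=H+\kappa\,x\cdot\xi\quad\text{on }\mathcal H\gt\Lambda}
\end{equation}
is an allowed operator of degree $r$. As in Eq.~\eqref{eq:schur}, $\|\{H,x\cdot\xi\}\|\le v$, and so
\begin{equation}\label{eq:Lsquare}
 \LL_\kappa^2\ge H^2+\kappa^2|x|^2-\kappa v.
\end{equation}
Let $\Sigma_R$ be the part of $\Sigma$ in $|x|\le R$. If $R\ge\Delta/\kappa$, then $\kappa^2|x|^2\ge\Delta\Sigma$ outside this ball. Equation~\eqref{eq:absorb} gives
\begin{equation}\label{eq:Fredholm}
 \LL_\kappa^2+\Delta\Sigma_R\ge g^2-\kappa v.
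\end{equation}
Since $\Sigma_R$ has finite rank, $\LL_\kappa$ is Fredholm for $0<\kappa<g^2/v$.

Finite-dimensional modules of degree $r$, modulo those that carry an invertible allowed operator, form the group~\cite{ABS}
\begin{equation}
 \begin{array}{c|cccccccc}
 r&0&1&2&3&4&5&6&7\\\hline
 KO_r&\Z&\Z_2&\Z_2&0&\Z&0&0&0
 \end{array}
\end{equation}
In the complex case the group is $\Z$ for $r=0$ and zero for $r=1$. The boundary index is the class
\begin{equation}
 \nu=[\ker\LL_\kappa].
\end{equation}
It is additive and constant along continuous Fredholm families~\cite{AtiyahSinger}, since nonzero eigenvalues in a small symmetric window contribute a trivial module. In particular, it does not depend on $\kappa$ or on the choice of origin. It differs from the cylinder index of Ref.~\cite{Zhao}, which lies in $KO_{3-r}$ and measures the texture. The index $\nu$ involves only the material.

\subsection{Half-spaces}\label{sec:halfspace}

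Let $H_b$ be a bounded finite-range Hamiltonian on $\Z^{D+1}$ with finitely many orbitals per site and $H_b^2\ge g_b^2>0$. Let $H$ be its restriction to $z\ge0$, plus any bounded, symmetry-preserving, finite-range perturbation within a surface layer. Equation~\eqref{eq:local} is immediate.

To check Eq.~\eqref{eq:absorb}, choose $0\le\phi(z)\le1$ vanishing within the hopping range of that layer and equal to one for $z\ge w$. For large enough $w$, we can arrange $\|[H,\phi]\|\le g_b/2$. Then
\begin{equation}
 g_b\|\phi\psi\|\le\|H\phi\psi\|\le\|H\psi\|+\tfrac12g_b\|\psi\|.
\end{equation}
Suppose that $\Sigma\ge\delta_0$ times the projector onto $z\le w$, with $\delta_0>0$. Then $\|(1-\phi)\psi\|^2\le\langle\psi,\Sigma\psi\rangle/\delta_0$, and
\begin{equation}
 \tfrac12g_b\|\psi\|\le\|H\psi\|+g_b\sqrt{\langle\psi,\Sigma\psi\rangle/\delta_0}.
\end{equation}
This proves Eq.~\eqref{eq:absorb} for any damping strength, with a thickness $w$ independent of that strength. The estimate is uniform along gapped deformations of $H_b$ and along linear changes of the surface perturbation. Hence $\nu$ depends only on the bulk phase.

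\subsection{Equality with the strong invariant}\label{sec:bulk}

As usual, bulk invariants are measured relative to an atomic insulator on the same orbitals. The K-group of band insulators is generated by Wilson--Dirac models with one band inversion, together with models that have no hopping along some axis~\cite{Kitaev,EwertMeyer}. The strong invariant vanishes on the latter. On the former it is the class $[Y]\in KO_r$ of the Clifford module defining the model. We evaluate $\nu$ on both types.

\paragraph{Stacked phases.}
If there is no hopping along $z$, then $H^2\ge g_b^2$, and Eq.~\eqref{eq:Lsquare} makes $\LL_\kappa$ invertible for small $\kappa$. If there is none along $x_j$, shift the origin by half a lattice spacing in that direction. The term $\kappa(x_j+\frac12)\xi_j$ anticommutes with the rest, so $\LL_\kappa^2\ge\kappa^2/4$. In both cases $\nu=0$.

\paragraph{Wilson--Dirac models.}
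Let $Y$ have degree $r$, and take the orbital space $\Lambda'\gt\R^{1|1}\gt Y$. Here $\Lambda'$ is a second copy of $\Lambda$, whose generators $\xi_j'$ serve as symmetries and whose other generators give $\gamma_j=i\bar\xi_j'$. The total degree is $D+r=s-1$. The model is
\begin{equation}
 \begin{gathered}
 H_b=\sum_{j=1}^D\gamma_j\sin k_j+h(m),\qquad m=\sum_{j=1}^D(1-\cos k_j),\\
 h(m)=\begin{pmatrix}0&m-e^{-ik_z}\\m-e^{ik_z}&0\end{pmatrix}.
 \end{gathered}
\end{equation}
On the half-line, $e^{ik_z}$ becomes the unilateral shift. Then $h(0)^2=1-\Pi$ with $\Pi$ of rank one, while $h(m)^2\ge1$ for $m\ge2$. The half-space operator $H(k)$ is therefore invertible except at $k=0$. A small smooth deformation, which does not change $\nu$, makes $H(k)=\gamma\cdot k+h(0)$ near that point.

The following localization is of the kind used for semimetals in Ref.~\cite{SBS}, and the local model is the oscillator of Ref.~\cite{Zhao} in momentum space. Near $k=0$, the localizer agrees with $\LL'=\gamma\cdot k+i\kappa\,\xi\cdot\partial_k+h(0)$ on $\R^D$, for which
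\begin{equation}
 \LL'^2=h(0)^2+\sum_j\bigl(k_j^2-\kappa^2\partial_{k_j}^2+i\kappa\,\xi_j\gamma_j\bigr).
\end{equation}
The $i\xi_j\gamma_j$ are commuting involutions. The kernel $Z'$ is a Gaussian times their joint $-1$ eigenspace times $\Pi\R^{1|1}\gt Y$, with the $z$ dependence fixed by $\Pi$. The joint eigenspace has dimension $4^D/2^D$, so it is an irreducible module for the $\Cl_{D,D}$ generated by $\xi_j'$ and $\bar\xi_j$. Hence $[Z']=\pm[Y]$. For $\kappa<1/2$, the remaining spectrum of $\LL'^2$ is at least $2\kappa$.

Choose smooth even functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0=1$ near $k=0$ and is supported where the two operators agree. Then
\begin{equation}
 \|\LL_\kappa\psi\|^2=\sum_{a=0,1}\|\LL_\kappa\chi_a\psi\|^2-O(\kappa^2)\|\psi\|^2.
\end{equation}
On the support of $\chi_1$, Eq.~\eqref{eq:Lsquare} gives a lower bound independent of small $\kappa$. Thus $\|\LL_\kappa\psi\|^2\ge\frac32\kappa\|\psi\|^2$ whenever $\chi_0\psi\perp Z'$. At most $\dim Z'$ eigenvalues of $\LL_\kappa^2$ lie below $\kappa$.

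Conversely, $\LL_\kappa$ is exponentially small on $\chi_0Z'$. Spectral projection therefore maps $\chi_0Z'$ isomorphically, as a module, onto the low-energy subspace. It follows that $\nu=\pm[Y]$, and we fix the orientation so that the sign is positive.

\paragraph{Aperiodic Hamiltonians.}
Without periodicity, the strong invariant is the class of $H_b$ in the K-theory of the Roe algebra. Ewert and Meyer proved that the map from the periodic K-group onto this group is split surjective, with kernel generated by stacked phases~\cite{EwertMeyer}. Thus, after adding atomic bands, $H_b$ is connected to a band insulator with the same strong invariant. The path consists of gapped operators, each an on-site term plus a term with compact matrix blocks. By approximation it can be taken to have finite range.

Along this path the half-space restriction obeys $H^2+C\ge g_b^2$, where $C=P_zH_b(1-P_z)H_bP_z$ and $P_z$ projects onto $z\ge0$. The operator $C$ is bounded, has finite range, lies near the surface, and has compact blocks. It is therefore form-compact relative to $|x|^2$. By Eq.~\eqref{eq:Lsquare}, $\LL_\kappa$ stays Fredholm for small $\kappa$. We conclude that, for every half-space of Sec.~\ref{sec:halfspace},
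\begin{equation}\label{eq:bulk}
 \boxed{\nu=\text{strong invariant of }H_b.}
\end{equation}

\section{The factorization theorem}\label{sec:theorem}

The stable homotopy groups of the target are $\pi_D(\M_s)\cong KO_{3-r}$ and $\pi_{D+1}(\M_s)\cong KO_{4-r}$~\cite{RyuReview}. At $r=1,2$ in the real classes, $[Q]\in\Z_2$. At $r=0,4$, and at complex $r=0$, every texture is stably contractible and $\pi_{D+1}=\Z$. In these cases define
\begin{equation}
 \WZ[Q]=\int_{[0,1]\times\R^D}\widetilde Q^*\Omega\pmod1,
\end{equation}
where $\widetilde Q$ is a stable homotopy from the constant to $Q$. The closed form $\Omega$ is the multiple of $\tr Q(\dd Q)^{D+1}$ (non-chiral) or $\tr(Q^{-1}\dd Q)^{D+1}$ (chiral) with unit period on the stable generator~\cite{Zhao}. Its orientation is fixed in Sec.~\ref{sec:zeromodes} and depends only on the class and dimension. Set
\begin{equation}
 \Theta_\nu[Q]=\begin{cases}
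 (-1)^{\nu[Q]},&\text{real }r=1,2,\\
 e^{2\pi i\nu\,\WZ[Q]},&\text{real }r=0,4;\ \text{complex }r=0,\\
 1,&\text{otherwise}.
 \end{cases}
\end{equation}

We call $S$ a \emph{regular action} if it assigns a complex number to each admissible texture of each rank, with three properties. It is continuous along admissible paths. It vanishes on constants and is unchanged by constant changes of auxiliary basis. Finally,
\begin{equation}
 S[Q\oplus Q']=S[Q]+S[Q'].
\end{equation}
The last property holds for any single-trace action.

\paragraph*{Factorization theorem.}
\emph{Assume Eqs.~\eqref{eq:local} and \eqref{eq:absorb}, in any of the ten classes and any dimension. There is a regular action $S$ such that, for every admissible texture of every finite rank,
\begin{equation}\label{eq:main}
 \boxed{F[Q]=e^{-S[Q]}\,\Theta_\nu[Q],\qquad \nu=[\ker\LL_\kappa].}
\end{equation}
Whenever the group containing $\nu$ is nonzero, both $S$ and the coefficient are uniquely determined by $F$. For a half-space with a gapped bulk, the coefficient is the strong invariant.}

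The last sentence is Eq.~\eqref{eq:bulk}. The idea for the rest is to place a zero-dimensional sigma field $q$ at the core of a Clifford texture. The surrounding texture traps the zero modes of $\LL_\kappa$, and $q$ acts on them as a mass. Their Pfaffian can be written down explicitly. Bott periodicity then extends the result to all textures. The next four subsections carry out these steps.

\subsection{Clifford textures}\label{sec:bott}

Let $W_0$ be a module of degree $2-r$, with allowed involutions $q$ and $q_*$. These are points of the target $\M_{r+1}$. The module $W=\Lambda\gt W_0$ has the required degree $3-s$.

Fix a smooth function $\theta:[0,\infty)\to[0,\pi/2]$ that vanishes on $[0,1]$ and $[3,\infty)$ and equals $\pi/2$ near $2$. With $\theta=\theta(|x|/R)$ and $\hat x=x/|x|$, define
\begin{equation}\label{eq:beta}
 (\beta q)(x)=\hat x\cdot\xi\,\sin\theta+
 \begin{cases}q\cos\theta,&|x|\le2R,\\q_*\cos\theta,&|x|\ge2R.\end{cases}
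\end{equation}
For $D=0$ this means $\beta q=q$. Since $q$ and $q_*$ anticommute with $\xi_j$, Eq.~\eqref{eq:beta} is a texture. It obeys $\Lip(\beta q)\le C_0/R$, with $C_0$ depending only on the profile. The reference texture $\beta q_*$ contracts to a constant by scaling $\theta$ to zero.

We use Bott periodicity in its Clifford form~\cite{Milnor,Karoubi}. It states that $q\mapsto(\xi\cos t+q\sin t)_{0\le t\le\pi}$ is a stable homotopy equivalence from allowed involutions anticommuting with $\xi$ to paths from $\xi$ to $-\xi$. Applying this to $\xi_1,\ldots,\xi_D$ gives the inner hemisphere of Eq.~\eqref{eq:beta}, and the outer hemisphere closes it to a sphere. Hence $\beta$ is an isomorphism on stable components and on stable fundamental groups.

\subsection{Localization onto the zero modes}\label{sec:localization}

Choose $\kappa>0$ with $\kappa v\le g^2/4$. Then choose $R\ge\Delta/\kappa$ so large that $vC_0/R\le g^2/4\Delta$ and the textures above are admissible. Neither choice depends on $W_0$ or $q$. We deform $T[\beta q]$ in three stages, applying the gap lemma through Eq.~\eqref{eq:implies}.

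\paragraph{Turning on the linear term.}
Consider $\LL_{\kappa'}+\Sigma\,\beta q$ as $\kappa'$ rises from $0$ to $\kappa$. Equation~\eqref{eq:Lsquare} gives $\LL_{\kappa'}^2+\Delta\Sigma\ge3g^2/4$. Moreover,
\begin{equation}\label{eq:positive}
 \{\LL_{\kappa'},\beta q\}=\{H,\beta q\}+2\kappa'|x|\sin\theta
 \ge-\frac{g^2}{4\Delta}.
\end{equation}
The unbounded contribution has a favorable sign. The lemma applies with $\eta=3g^2/8\Delta$ and $\varepsilon=g^2/8\Delta$.

\paragraph{Removing the distant self-energy.}
Deform $\Sigma$ linearly to $\Sigma_R$. By Eq.~\eqref{eq:Fredholm}, the same $\eta$ remains valid, and Eq.~\eqref{eq:positive} is unchanged. Since $\beta q=q$ on $|x|\le R$, the endpoint is $\LL_\kappa+\Sigma_Rq$.

\paragraph{Moving the self-energy onto the kernel.}
Let $P$ project onto $Z=\ker\LL_\kappa$, and deform $\Sigma_R$ linearly to $\Delta P$. We now take $N=q$, which anticommutes exactly with $\LL_\kappa$, so $\varepsilon=0$. The operator $\LL_\kappa^2+\Delta\Sigma'$ has a positive lower bound at $\Sigma'=\Sigma_R$ by Eq.~\eqref{eq:Fredholm}. It has one at $\Sigma'=\Delta P$ because $\LL_\kappa$ is Fredholm. By convexity it has one throughout. The endpoint is $\LL_\kappa+\Delta Pq$.

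We have obtained a uniformly invertible family $T_t(q)$ of allowed operators. The difference $T_t(q)-T_t(q_*)$ acts within a fixed finite-dimensional subspace. Its relative Pfaffian $F_t(q)$ is therefore defined and nonzero.

It is also jointly continuous in $t$ and $q$. The only delicate point is $\kappa'=0$. There the operators converge on finitely supported vectors, so the uniform gap gives strong convergence of their inverses. This suffices by Eq.~\eqref{eq:relpf}.

At the start, $F_t(q)=F[\beta q]/F[\beta q_*]$. At the end, the operator is independent of $q$ off $Z\gt W_0$. Thus $F_t(q)$ equals the relative Pfaffian $f(q)$ of $q$ and $q_*$ on this finite-dimensional space. Let $S_0(q)$ be the continuous increment of $\ln F_t(q)$ along the deformation. Then
\begin{equation}\label{eq:reduction}
 \boxed{\frac{F[\beta q]}{F[\beta q_*]}=e^{-S_0(q)}f(q).}
\end{equation}
The function $S_0$ is continuous and vanishes at $q_*$. It is additive and basis independent because the deformation respects direct sums and changes of basis. Hence $S_0$ is a regular action in zero dimensions.

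\subsection{The zero-mode Pfaffian}\label{sec:zeromodes}

The module $Z$ is a finite physical system of class $r+1$ with zero Hamiltonian. By Sec.~\ref{sec:clifford}, $f$ is the weight of the kernel $M(q)$ on that system. In a non-chiral class with $n$ states, $\det M(q)=(\det q)^n$. In a chiral class with $n_\pm$ states of each chirality, $\det M(q)=(\det q)^{n_+}(\det q^\dagger)^{n_-}$. Taking the polynomial square root in the real classes gives Table~\ref{tab:zero}.

\begin{table*}[t]\centering\small
\caption{Zero-mode weights. In the fifth column, $f(q)$ is the listed function divided by its value at $q_*$. Dimensions $n$ and $n_\pm$ are complex. Time reversal forces $n_+=n_-$ in DIII, even $n$ in AII, and even $n_\pm$ in CII.}
\label{tab:zero}
\begin{tabular}{@{}ccllll@{}}\toprule
$r$&Class of $Z$&Space of $q$&Index $\nu$&Weight&Topological content\\\midrule
0&BDI&$U(2N)/\USp(2N)$&$n_+-n_-$&$[\Pf(qJ)]^\nu$&winding $\nu$\\
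1&D&$O(2N)/U(N)$&$n\bmod2$&$(\Pf q)^n$&$(-1)^{\nu[q]}$\\
2&DIII&$O(N)$&$n_+\bmod2$&$(\det q)^{n_+}$&$(-1)^{\nu[q]}$\\
3&AII&real Grassmannians&0&$(\det q)^{n/2}$&none\\
4&CII&$U(N)/O(N)$&$(n_+-n_-)/2$&$(\det q)^\nu$&winding $\nu$\\
5&C&$\USp(2N)/U(N)$&0&1&none\\
6&CI&$\USp(2N)$&0&1&none\\
7&AI&quaternionic Grassmannians&0&$[\Pf(qJ)]^n$&none\\\midrule
0&AIII&$U(N)$&$n_+-n_-$&$(\det q)^\nu$&winding $\nu$\\
1&A&complex Grassmannians&0&$(\det q)^n$&none\\\bottomrule
\end{tabular}
\end{table*}

\paragraph{The $\Z_2$ rows.}
The sign of $\Pf q/\Pf q_*$, or of $\det q/\det q_*$, distinguishes the two components of the space of $q$. Bott periodicity gives $[\beta q]=[q]$. Therefore $f(q)=(-1)^{\nu[\beta q]}$.

\paragraph{The integer rows.}
The three spaces are connected. The maps $\Pf(qJ)$ and $\det q$ fiber them over the circle, with simply connected fibers $SU(2N)/\USp(2N)$, $SU(N)/SO(N)$, and $SU(N)$. Hence $f$ winds $\nu$ times around the generating loop. Orient $\Omega$ to have period $+1$ on the image of this loop under $\beta$.

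Then $f(q)\,\Theta_\nu[\beta q_*]/\Theta_\nu[\beta q]$ has no winding. It has a unique continuous logarithm that vanishes at $q_*$. Uniqueness makes this logarithm additive and basis independent.

\paragraph{The remaining rows.}
At $r=5,6$, the determinant is constant on a connected space, so $f=1$. In the three Grassmannian rows, $f=\exp[i\pi c\tr(q_*-q)]$, with $c=n/4$ in the real classes and $c=n/2$ in class A. This exponent is a regular action.

Combining these cases with Eq.~\eqref{eq:reduction}, the functional $E=F/\Theta_\nu$ satisfies
\begin{equation}\label{eq:Ebeta}
 E[\beta q]=E[\beta q_*]\,e^{-S_1(q)}
\end{equation}
for a regular zero-dimensional action $S_1$.

\subsection{Extension to all textures and uniqueness}

Fix $(W_0,q_*)$ to be the regular representation of the algebra generated by its Clifford generators and $q_*$. Then $\Lambda\gt W_0$ contains every irreducible module with a reference involution. After adding constant blocks, any texture can be placed in a finite sum of copies of this module. We first work with these sums.

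By Secs.~\ref{sec:admissible} and \ref{sec:bott}, every admissible loop is stably homotopic, through admissible loops, to $\beta$ of a loop. Equation~\eqref{eq:Ebeta} shows that $E$ has no winding on such a loop. Thus $\int\dd\ln E$ along an admissible path depends only on its endpoints.

Define $S[\beta q_*]$ by continuing $-\ln E$ from the constant texture, and put $S[\beta q]=S[\beta q_*]+S_1(q)$. For a general $Q$, choose an admissible path from some $\beta q$ to a stabilization of $Q$, and set
\begin{equation}\label{eq:defS}
 S[Q]=S[\beta q]-\int\dd\ln E.
\end{equation}
Replacing $q$ by $q\oplus q_*$ does not change this value, since the added $S[\beta q_*]$ cancels against the contraction of the added block. Any two choices $q$ and $q'$ are stably connected, because $\beta$ is injective on components. Along a connecting path, $S_1$ is continuous and Eq.~\eqref{eq:Ebeta} holds, so both choices give the same result.

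Hence $S$ is well defined, continuous, and satisfies $E=e^{-S}$. It vanishes on constants. Taking direct sums of the paths in Eq.~\eqref{eq:defS} proves additivity.

Two placements of the same texture differ stably by a constant module automorphism $U$ that fixes $Q_*$. The automorphism $U\oplus U^{-1}$ is connected to the identity within this group. Since $E$ is constant along the resulting path, so is $S$. Thus $S$ is basis independent and is defined at every rank. This proves Eq.~\eqref{eq:main}.

For uniqueness, suppose also that $F=e^{-S'}\Theta_{\nu'}$. At an integer entry, the winding around a generating loop gives $\nu'=\nu$. Then $S-S'\in2\pi i\Z$ is constant along paths, and it vanishes because all textures are stably contractible.

At a $\Z_2$ entry, $S-S'\in i\pi\Z$ is again constant along paths. The texture $Q\oplus Q$ is stably contractible, so additivity gives $2(S-S')[Q]=0$. Thus $S=S'$, and evaluation on a nontrivial texture gives $\nu'=\nu$. This completes the proof.

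\section{Theta terms, Wess--Zumino terms, and weak indices}\label{sec:consequences}

\subsection{Exact formulas for the coefficients}

At a $\Z_2$ entry, let $\mathsf p$ be any admissible path from a constant texture to a stabilization of $Q\oplus Q$. Equation~\eqref{eq:main} gives $\int_{\mathsf p}\dd\ln F=-2S[Q]$, and hence
\begin{equation}\label{eq:doubling}
 \boxed{F[Q]\exp\Bigl(-\frac12\int_{\mathsf p}\dd\ln F\Bigr)=(-1)^{\nu[Q]}.}
\end{equation}
The left side involves only finite Pfaffians. If $F$ happens to be real on all admissible textures, the exponential is positive. Then $\operatorname{sgn}F[Q]=(-1)^{\nu[Q]}$, which is the form of the result in Refs.~\cite{RyuAnomaly,Zhao}.

At an integer entry, every admissible loop obeys
\begin{equation}\label{eq:level}
 \boxed{\frac1{2\pi i}\oint\dd\ln F=\nu\int_{S^1\times\R^D}Q^*\Omega.}
\end{equation}
The Wilson--Dirac half-space with irreducible $Y$ has one minimal boundary cone and a generating index. It therefore reproduces the continuum coefficients of Ref.~\cite{Zhao}, with no additional term from the lattice.

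\subsection{Dependence on microscopic details}

Consider a piecewise smooth path $(H_t,\Sigma_t)$ of finite-range half-space models as in Sec.~\ref{sec:halfspace}, with self-energy in a fixed layer. For a texture admissible along the whole path, differentiation gives $F_1/F_0=\exp(-\sum_xs_x[Q])$. In the real classes,
\begin{equation}
 s_x=-\frac12\int_0^1\!\dd t\,\tr_x\bigl(\D^{-1}\partial_t\D-\D_*^{-1}\partial_t\D_*\bigr).
\end{equation}
Here $\D_*=\D[Q_*]$, the operator in parentheses has finite rank, and $\tr_x$ is the trace over column $x$ and auxiliary space. In the complex classes the factor $1/2$ is absent.

A uniformly invertible bounded finite-range operator has an exponentially decaying inverse, by the Combes--Thomas estimate~\cite{CombesThomas}. The resolvent identity then shows that $s_x$ depends exponentially weakly on distant values of $Q$. Changing the band structure, termination, or damping along such a path thus changes the weight only by an exponentially local action.

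\subsection{The symplectic class at any Fermi energy}

In general $S$ has an imaginary part. For the edges and surfaces of time-reversal-invariant insulators, this part vanishes at long wavelengths. Let $H$ be a finite-range Hamiltonian of class AII with $D=1$ or $2$, and let the ranks of $\Sigma_x$ be bounded. For any fixed texture and $Q_\lambda(x)=Q(x/\lambda)$, we show that
\begin{equation}\label{eq:AII}
 \boxed{\frac{F[Q_\lambda]}{|F[Q_\lambda]|}=(-1)^{\nu[Q]}+O(\lambda^{D-3}).}
\end{equation}
Neither periodicity nor a symmetric spectrum is required.

Fix a contraction of $Q\oplus Q$ and dilate it by $\lambda$. By Eq.~\eqref{eq:doubling}, it suffices to bound the imaginary part of
\begin{equation}
 \delta\ln F=\tfrac12\sum_x\tr_x\bigl(\D^{-1}\Sigma\,\delta Q(x)\bigr)
\end{equation}
along this path. The sum has $O(\lambda^D)$ terms, so we need a bound $O(\lambda^{-3})$ on each imaginary part.

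At a given $x$, put $P_\pm=[1\pm Q(x)]/2$ and $U_y=Q(y)-Q(x)$. The kernel with constant field $Q(x)$ has inverse $G=G_+P_++G_-P_-$, where $G_\pm=(iH\pm\Sigma)^{-1}$ and $G_-=-G_+^\dagger$. Expand $\D^{-1}$ to second order in $\Sigma U$. Since $U_y=O(|y-x|/\lambda)$ and both inverses decay exponentially, the remainder contributes $O(\lambda^{-3})$.

The variation $\delta Q(x)$ is off diagonal with respect to $P_\pm$, so the zeroth order vanishes. The first order is a sum of products
\begin{equation}
 \tr\bigl[G_\pm(x,y)\Sigma_yG_\pm(x,y)^\dagger\Sigma_x\bigr]\,
 \tr\bigl[P_\pm U_yP_\mp\delta Q\bigr].
\end{equation}
The first factor is real. So is the second, because $Q$ is real in class AII.

At second order, the auxiliary trace is $\tr(P_aU_yP_bU_{y'}P_c\,\delta Q)$ with $a\ne c$. One of the two factors $U$ must therefore be diagonal. The identity $\{Q(x),U_y\}=-U_y^2$ makes its diagonal blocks $O(|y-x|^2/\lambda^2)$. This order is thus also $O(\lambda^{-3})$, which proves Eq.~\eqref{eq:AII}.

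\subsection{Weak indices on cylinders}

Let $H_b$ be periodic. Keep $j$ boundary directions infinite and compactify the others, with periodic or antiperiodic boundary conditions. For textures depending on the $j$ remaining coordinates, the theorem applies with $D$ replaced by $j$.

The compactified Hamiltonian is a direct sum over allowed transverse momenta $p$. If $p=-p$ modulo the reciprocal lattice, the summand is a $(j+1)$-dimensional insulator of the same class, with strong invariant $\nu(p)$. The other momenta come in pairs $\{p,-p\}$. Moving $p$ to zero deforms each pair into two copies of the $p=0$ system, without closing the bulk gap. If $n'$ allowed momenta have $p\ne-p$, the coefficient of the topological term is therefore
\begin{equation}\label{eq:weak}
 \boxed{\nu_{\mathrm{cyl}}=n'\,\nu(0)+\sum_{p=-p}\nu(p).}
\end{equation}
For example, a stack of $L$ quantum spin Hall layers has $\nu(0)=\nu(\pi)=1$ and gives $\nu_{\mathrm{cyl}}=L\bmod2$. This agrees with the known even--odd effect~\cite{Ringel,FuKane}.

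The K-group of band insulators has one summand for each subset of the coordinate axes~\cite{Kitaev}. The corresponding component is the strong invariant obtained by setting all other momenta to zero. If the subset contains the surface normal, this component is Eq.~\eqref{eq:weak} at unit circumference with periodic conditions. Letting the normal run over all axes, the sigma-model coefficients determine the entire K-theory class up to an atomic insulator.

\section{Discussion and conclusions}\label{sec:discussion}

We have shown that the boundary fermions of a gapped lattice Hamiltonian generate the topological term prescribed by its bulk invariant, in every Altland--Zirnbauer class and dimension. The identification holds at finite damping, finite texture size, and finite replica number. It establishes the proposal of Ref.~\cite{ZhaoWang} for lattice boundaries. It also settles the regulator question of Ref.~\cite{Zhao} when the regulator is a gapped lattice bulk, and extends the result from one minimal cone to arbitrary band structures.

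The proof explains why the sigma field has class $4-s$. This is the condition that makes the product~\eqref{eq:T} have degree two, where a Pfaffian is defined. The resulting pairing has the form of the Anderson self-duality of real K-theory, familiar from invertible field theories~\cite{FreedHopkins,Debray} and from continuum fermions with position-dependent masses~\cite{GomiYamashita,ChoiOhmori}. We have not used that duality in the argument.

Several limitations remain. We assume a bulk spectral gap, and a mobility gap is not covered. As in the earlier derivations, the fixed-amplitude kernel is the starting point. We do not justify the saddle approximation, take the replica limit, or prove delocalization. The theorem concerns bounded lattice operators and textures that are constant at infinity, including the cylinder geometries above. Some gradient bound is necessary, since a texture that varies only between lattice sites has $F=1$ in every homotopy class. Within these conditions, the bulk K-theory invariant and the boundary sigma-model coefficient are equal.

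\end{document}
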